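\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{Low distortion embeddings into Asplund spaces via convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Proch\'azka and S\'anchez-Gonz\'alez found a countable metric graph $M$ whose embeddings into Asplund spaces all have distortion at least $2$. They also showed that an embedding of smaller distortion forces the target to contain $\ell_1$. We prove both statements from the triangle inequality: if $f$ embeds $M$ with distortion $D<2$, then the vectors $f(2n)-f(2n-1)$ are already $\frac{D}{2-D}$-equivalent to the unit vector basis of $\ell_1$.
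\end{abstract}
\maketitle

\section{Introduction}
A Banach space is called \emph{$D$-bi-Lipschitz universal} when it contains a copy, with distortion at most $D$, of each separable metric space. Kalton and Lancien~\cite{KL} proved that $c_0$ has this property for $D=2$, and Aharoni~\cite{Aharoni} had shown that it fails for $D<2$. Motivated by a question of Baudier~\cite{Baudier}, Proch\'azka and S\'anchez-Gonz\'alez~\cite[Theorem~4]{PS} extended Aharoni's bound to all Asplund spaces, using a single countable graph $M$ as a test space.

The purpose of this note is to give an elementary proof of their theorem, together with its stronger form~\cite[Theorem~6]{PS}, which says that $M$ embeds with distortion less than $2$ only into spaces containing $\ell_1$.

There are two proofs in~\cite{PS}. The first treats $C(K)$ spaces by transfinite induction and reaches general Asplund spaces through Zippin's lemma~\cite{Zippin}. The second, which is the simplest earlier proof known to us, uses norming functionals and weak$^*$ compactness to show that a certain bounded sequence has no weakly Cauchy subsequence, and then invokes Rosenthal's $\ell_1$ theorem~\cite{Rosenthal}. (For the Asplund statement alone, a diagonal argument can replace this last step.) The proof below writes down the $\ell_1$ basis and estimates its linear combinations directly, without functionals, compactness or subsequences. The point is to consider only combinations whose coefficients add up to zero. Each of these is a multiple of a difference of two convex combinations, and the graph keeps those two apart.

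The graph, and the use of the triangle inequality to produce the gap $4-2D$, come from~\cite{PS}, where the argument is traced back to~\cite{Aharoni,Baudier}. The work closest to ours is Proch\'azka's paper~\cite{P}. For a related graph, the proof of its Theorem~3 uses norming functionals to separate the convex hulls of initial and final segments of a sequence by $4-2D$, and deduces non-reflexivity from a lemma of James. Splitting coefficients by sign to get a lower $\ell_1$ estimate is also a standard device; see \cite[Proposition~4]{Rosenthal} and \cite[Lemma~9]{P}. Our contribution is the observation that, for zero-sum coefficients, these ideas give $\ell_1$ at once. In the Appendix we check that our estimate is sharp and use it to improve a finite-dimensional result of~\cite{P}. All comparisons with~\cite{PS,P} refer to their arXiv texts.

Banach spaces are real and $\N=\set{1,2,\dots}$. As in~\cite{PS}, a Banach space is \emph{Asplund} if each of its separable closed subspaces has a separable dual. An embedding $f$ of a metric space $(M,d)$ into a Banach space has distortion at most $D$ if, after multiplying $f$ by a positive constant,
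\begin{equation}\label{e:emb}
 d(x,y)\leq\norm{f(x)-f(y)}\leq D\,d(x,y)\qquad(x,y\in M).
\end{equation}

\section{Results}
We recall the graph of~\cite{PS}. Write $F$ for the family of nonempty finite subsets of $\N$. The vertex set is the disjoint union $M=\set{\emptyset}\cup\N\cup F$. Each $i\in\N$ is joined to $\emptyset$ and to every $A\in F$ that contains $i$. There are no other edges, and $d$ is the shortest path metric. Two disjoint sets $A,B\in F$ have no common neighbour, so a shortest path between them has the form $A,a,\emptyset,b,B$. We shall need only the following distances:
\[
 d(\emptyset,i)=1,\qquad d(i,A)=1\ \text{ if } i\in A,\qquad d(A,B)=4\ \text{ if } A\cap B=\emptyset.
\]

\begin{lem}\label{l:main}
Let $X$ be a Banach space and let $f:M\to X$ satisfy \eqref{e:emb}. If $(c_i)_{i\in\N}$ is a finitely supported real sequence with $\sum c_i=0$, then
\[
 (2-D)\sum\abs{c_i}\leq\norm{\sum c_if(i)}\leq D\sum\abs{c_i}.
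\]
\end{lem}

\begin{proof}
The upper bound holds because $\sum c_if(i)=\sum c_i\bigl(f(i)-f(\emptyset)\bigr)$.

For the lower bound we may assume, by homogeneity, that $\sum\abs{c_i}=2$. Put $A=\set{i:c_i>0}$ and $B=\set{i:c_i<0}$. Since $\sum c_i=0$, both
\[
 u=\sum_{i\in A}\abs{c_i}f(i)\qquad\text{and}\qquad v=\sum_{i\in B}\abs{c_i}f(i)
\]
are convex combinations; in particular $A,B\in F$. The closed ball of radius $D$ centred at $f(A)$ contains $f(i)$ for every $i\in A$, so it contains $u$. Likewise $\norm{v-f(B)}\leq D$. As $A$ and $B$ are disjoint,
\[
 \norm{\sum c_if(i)}=\norm{u-v}\geq\norm{f(A)-f(B)}-2D\geq 4-2D.\qedhere
\]
\end{proof}

\begin{thm}[Proch\'azka and S\'anchez-Gonz\'alez]\label{t:main}
If $M$ embeds into a Banach space $X$ with distortion $D<2$, then $X$ contains an isomorphic copy of $\ell_1$ and is not Asplund. In particular, an Asplund space can be $D$-bi-Lipschitz universal only for $D\geq2$.
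\end{thm}

\begin{proof}
Take $f$ as in \eqref{e:emb} and put $y_n=f(2n)-f(2n-1)$. For any finitely supported real sequence $(t_n)$, Lemma~\ref{l:main} with $c_{2n}=t_n$ and $c_{2n-1}=-t_n$ gives
\[
 (4-2D)\sum\abs{t_n}\leq\norm{\sum t_ny_n}\leq 2D\sum\abs{t_n}.
\]
Hence the closed linear span of $(y_n)$ is $\frac{D}{2-D}$-isomorphic to $\ell_1$. This subspace is separable and its dual is isomorphic to the nonseparable space $\ell_\infty$, so $X$ is not Asplund. The last assertion follows because $M$ is countable, hence separable.
\end{proof}

\section{Appendix}
The two observations of this section are not needed for Theorem~\ref{t:main}.

Let $M_n\subset M$ consist of $\emptyset$, the integers $1,\dots,n$ and the nonempty subsets of $\set{1,\dots,n}$. Suppose that $M_n$ embeds into $X$ with distortion $D<2$. Using the Sauer--Shelah lemma, Proch\'azka~\cite[Theorem~8\,b)]{P} showed that, for large $n$, the space $X$ contains a $\frac{2D}{2-D}$-isomorphic copy of $\ell_1^{\lceil\eta n\rceil}$, where $\eta\in(0,1)$ does not depend on $n$. For $D<\frac43$ he obtained $\ell_1^n$ with constant $\frac{D}{4-3D}$ \cite[Theorem~8\,a)]{P}. The argument above loses only one dimension in the whole range $D<2$.

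\begin{prop}
Let $n\geq2$. If $M_n$ embeds into a Banach space $X$ with distortion $D<2$, then $X$ has a subspace $\frac{2D}{2-D}$-isomorphic to $\ell_1^{n-1}$.
\end{prop}

\begin{proof}
Let $f:M_n\to X$ satisfy \eqref{e:emb} on $M_n$. Given reals $t_1,\dots,t_{n-1}$, put $c_i=t_i$ for $i<n$ and $c_n=-\sum t_i$. Then $\sum\abs{t_i}\leq\sum\abs{c_i}\leq2\sum\abs{t_i}$. For these coefficients the proof of Lemma~\ref{l:main} involves only points of $M_n$, and so
\[
 (2-D)\sum_{i<n}\abs{t_i}\leq\Bigl\Vert\sum_{i<n}t_i\bigl(f(i)-f(n)\bigr)\Bigr\Vert\leq2D\sum_{i<n}\abs{t_i}.\qedhere
\]
\end{proof}

Finally, nothing is lost in the lower estimate of Lemma~\ref{l:main}.

\begin{prop}
For each $D\in[1,2)$ there are a map $f:M\to\ell_\infty$ satisfying \eqref{e:emb} and a nonzero sequence $(c_i)$ for which the lower bound in Lemma~\ref{l:main} is attained.
\end{prop}

\begin{proof}
The coordinates of $f$ are the countably many functions $d(k,\cdot)$, $k\in\N$, and $\varphi_S$, $S\in F$, where $\varphi_S(\emptyset)=0$ and, for $i\in\N$ and $A\in F$,
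\[
 \varphi_S(i)=\begin{cases}2-D&\text{if } i\in S,\\ D-2&\text{if } i\notin S,\end{cases}
 \qquad
 \varphi_S(A)=\begin{cases}2&\text{if } A\subseteq S,\\ -2&\text{if } A\cap S=\emptyset,\\ 0&\text{otherwise.}\end{cases}
\]
Each coordinate changes by at most $D$ along an edge, which gives the upper bound in \eqref{e:emb}. The lower bound is witnessed by $d(k,\cdot)$ for any pair containing $k\in\N$, and by $\varphi_A$ for the pair $\emptyset,A$ and for disjoint $A,B\in F$. If $A\neq B$ intersect, then $d(A,B)=2$, and we use $d(k,\cdot)$ with $k$ in exactly one of the two sets.

If $(c_i)$ is finitely supported and $\sum c_i=0$, then $\sum_i c_id(k,i)=-2c_k$ and $\abs{\sum_i c_i\varphi_S(i)}\leq(2-D)\sum\abs{c_i}$. Choose an integer $m\geq1/(2-D)$, and let $c_i=(-1)^i$ for $i\leq2m$ and $c_i=0$ otherwise. Then $\norm{\sum c_if(i)}\leq(2-D)\sum\abs{c_i}$, and Lemma~\ref{l:main} gives equality.
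\end{proof}

\end{document}
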